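\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cproof}{\noindent{\it Proof of claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\op}[1]{{\mathsf{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\let\phi=\varphi

\begin{document}

\title[Growth Rates of Finite Algebras]{Growth Rates of Finite Algebras:\\
\vspace{2mm} {\normalsize\rm undecidability beyond cube terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{08A30 (03D35, 08A55, 08B05, 68Q17)}
\keywords{Growth rate, Wiegold dichotomy, cube term, undecidability,
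polynomially generated powers}

\begin{abstract}
Let $d_{\m A}(n)$ be the least number of generators of the $n$-th power
of a finite algebra $\m A$. We prove that no algorithm decides from the
operation tables whether $d_{\m A}(n)$ is linear, even if $\m A$ has
eight elements and a binary operation with a unit. For the algebras
realizing a finite set of basic identities without constants, the
question is decidable exactly when the identities entail a cube term.
Whether $d_{\m A}(n)$ is polynomially bounded is decidable for all
finite algebras, and is EXPTIME-complete. Up to polylogarithmic factors,
nothing more about a polynomially bounded growth rate can be decided.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_sec}

The \emph{growth rate} of an algebra $\m A$ is the function $d_{\m A}$
whose value at $n$ is the smallest number of elements that generate
$\m A^n$. Wiegold showed in \cite{wiegold1} that the growth rate of a
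nontrivial finite group is $\Theta(\log(n))$ if the group is perfect and
$\Theta(n)$ if it is not. Quick and Ru\v skuc carried this over to
rings, modules and other classical structures in \cite{quick_ruskuc}.
Kearnes, Kiss and Szendrei then proved in \cite{paper2} that the same
\emph{Wiegold dichotomy} holds for all finite algebras with a cube term.

These theorems list the growth rates that occur, and they also tell us
how to find the growth rate of a given algebra. Structural descriptions
of the growth rate are known for finite semigroups \cite{wiegold_sem}
and finite nilpotent algebras \cite{paper3} as well. For finite algebras
in general, every rate $\Theta(n^k)$, $k\geq 1$, occurs \cite{paper1},
and Zhuk proved in \cite{zhuk} that a growth rate is either
polynomially bounded or exponential. Our purpose is to determine how
much of the growth rate of an arbitrary finite algebra can be read off
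from its operation tables.

We recall some terminology from \cite{paper1,paper2}. An identity is
\emph{basic} if each side contains at most one occurrence of a
nonconstant function symbol. An algebra \emph{realizes} a set $\Sigma$
of identities if it satisfies them once the function symbols are
interpreted as suitable terms and the constants as suitable elements.
A term $F$ is a \emph{$p$-pointed, $k$-cube term} for $\m A$ if $\m A$
satisfies identities
\[
F(\wec y_1)\approx x,\quad\ldots,\quad F(\wec y_k)\approx x,
\]
where the entries of the tuples $\wec y_i$ are variables and $p$
distinct elements of $A$, and no position is occupied by $x$ in all $k$
tuples. A \emph{cube term} is a $0$-pointed, $k$-cube term for some
$k$. Maltsev terms and majority terms are cube terms. A binary
operation with a two-sided unit is a $1$-pointed, $2$-cube term.

We prove the following.
\begin{enumerate}
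\item[(1)] It is undecidable whether a finite algebra has linear growth
rate. No algorithm even distinguishes linear from polylogarithmic
growth among $8$-element algebras that have a binary operation with a
two-sided unit. Nor does any algorithm distinguish $\Theta(n^j)$ from
$\Theta(n^k)$ among finite algebras, for any $1\leq j<k$
(Theorem~\ref{undecidable}).
\item[(2)] Let $\Sigma$ be a finite set of basic identities without
constants. Linear growth is decidable for the finite algebras realizing
$\Sigma$ if and only if $\Sigma$ entails a cube term
(Theorem~\ref{sigma_thm}).
\item[(3)] Polynomially bounded growth is characterized by the existence
of a single term. It is decidable, and EXPTIME-complete
(Theorems~\ref{criterion} and~\ref{exptime}).
\item[(4)] A decidable property of finite algebras that depends only on
the growth rate up to polylogarithmic factors holds for all algebras of
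polynomially bounded growth or for none of them (Theorem~\ref{rice}).
\end{enumerate}

By (1), no effective structural condition can take over the role of
perfectness once a single constant is allowed in the cube identities.
By (2), the hypothesis of \cite{paper2} is the weakest one of its kind
under which such a condition exists. Item (4) is an analogue of Rice's
theorem for growth rates.

Polynomially bounded growth is of interest because of Chen's work on
quantified constraint satisfaction \cite{chen_pgp}. Zhuk gave an
effective test for it in the idempotent case in \cite{zhuk}, while his
criterion for the general case refers to infinitely many powers of the
algebra. Related decision problems are studied in \cite{cmmz}.
Undecidable properties of finite algebras have been known since
McKenzie's work on residual bounds \cite{mckenzie}; see also
\cite{moore}. Those proofs store the configurations of a machine in
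subalgebras of powers.

Our approach is through linear algebra. A small subset of $\Q^n$ is
annihilated by a nonzero linear form, and we build an algebra in which
each such form gives rise to a proper subuniverse. (Lower bounds of
this kind are familiar from weak saturation in graphs \cite{kalai}.)
The operations act on the values of the form by integer matrices, which
encode an instance of Post's correspondence problem in the manner of
Paterson \cite{paterson}. The obstruction survives if the instance has
no solution. A solution, on the other hand, yields a rule that reduces
the number of generators to a power of $\log(n)$.

\section{Preliminaries}\label{prelim_sec}

We write $[n]=\{1,\ldots,n\}$ and treat tuples as functions. The
characteristic function of a set $Z$ is $\chi_Z$. The symbols $O$,
$\Omega$ and $\Theta$ have their usual meanings. A growth rate is
\emph{polylogarithmic} if it is in $O(\log^c(n))$ for some $c$,
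\emph{linear} if it is in $\Theta(n)$, \emph{polynomial} if it is in
$O(n^c)$ for some $c$, and \emph{exponential} if it is in $\Omega(c^n)$
for some $c>1$.

From now on, algebras are finite and have finitely many basic
operations. They are presented to algorithms by listing their elements
and operation tables. We regard nullary operations as constant unary
operations. This affects only those values of $d_{\m A}$ that would
otherwise be $0$.

We also use partial algebras. A partial operation acts on tuples
coordinatewise, and is defined when it is defined in every coordinate.
Subuniverses of powers, generating sets and growth rates are then
defined as for algebras.

An algebra is \emph{perfect} if none of its nontrivial homomorphic
images is abelian. The following is Corollary~6.2 of \cite{paper2}.

\begin{thm}\label{wiegold}
A nontrivial finite algebra with a cube term has growth rate
$\Theta(\log(n))$ if it is perfect, and $\Theta(n)$ otherwise. \qed
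\end{thm}

Let $\wec e_1,\wec e_2,\wec e_3$ be the standard basis of $\Z^3$.

\begin{df}
An \emph{instance} is a nonempty list $\Pi=(M_1,\ldots,M_r)$ of
$3\times 3$ matrices of nonnegative integers, each with first row
$(1,0,0)$. Its \emph{orbit} is
\[
W=\{M_{i_t}\cdots M_{i_1}\wec e_1 \mid t\geq 1,\ i_1,\ldots,i_t\in[r]\}.
\]
The instance is \emph{solvable} if $w_2=w_3$ for some $\wec w\in W$.
\end{df}

Note that every vector in $W$ has first entry $1$.

\begin{thm}[\cite{post,paterson}]\label{pcp}
It is undecidable whether an instance is solvable.
\end{thm}

\begin{proof}
Post proved that, given pairs $(u_1,v_1),\ldots,(u_r,v_r)$ of words over
$\{1,2\}$, it is undecidable whether
$u_{i_1}\cdots u_{i_t}=v_{i_1}\cdots v_{i_t}$ for some nonempty sequence
of indices. Let $\nu(u)$ be the value of the word $u$ read in base $3$.
The map $\nu$ is injective, and the matrix
\[
M_i=\begin{pmatrix}
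1&0&0\\
\nu(u_i)&3^{|u_i|}&0\\
\nu(v_i)&0&3^{|v_i|}
\end{pmatrix}
\]
sends $(1,\nu(u),\nu(v))$ to $(1,\nu(uu_i),\nu(vv_i))$. Hence the
required sequence exists exactly when $(M_1,\ldots,M_r)$ is solvable.
\end{proof}

We need one result from complexity theory.

\begin{thm}[Kozik \cite{kozik}]\label{smp}
There is a finite algebra $\m C$ for which the following problem is
EXPTIME-complete: given $N$ and $g_1,\ldots,g_r,h\in C^N$, decide whether
$h$ lies in the subuniverse of $\m C^N$ generated by $g_1,\ldots,g_r$.
\qed
\end{thm}

\section{Completions and products}\label{completion_sec}

In this section we record two constructions whose effect on growth rates
is known exactly. The first combines two facts from \cite{paper1}: a
partial algebra can be completed without changing its growth rate, and
basic identities that entail no pointed cube term do not restrict growth
rates. (Compare also \cite{shriner}.) We include a proof because we need
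the construction to be effective.

\begin{lm}\label{completion}
Let $\Sigma$ be a finite, possibly empty, set of basic identities without
constants that does not entail a cube term. There is an algorithm that
turns a finite partial algebra $\m P$ with $|P|>1$ into an algebra
$\m P^+$ on $P^+=P\cup\{\bot\}$ that realizes $\Sigma$ and satisfies
$d_{\m P^+}=d_{\m P}$.
\end{lm}

\begin{proof}
Extend each operation of $\m P$ by giving it the value $\bot$ wherever it
is undefined. Add the operation $\wedge$ for which $a\wedge a=a$ and
$a\wedge b=\bot$ if $a\neq b$.

To interpret a function symbol $F$ of $\Sigma$, take distinct variables
$v_a$, $a\in P^+$. Put $F(a_1,\ldots,a_m)=b$ if
\begin{equation}\label{entail}
\Sigma\models F(v_{a_1},\ldots,v_{a_m})\approx v_b,
\end{equation}
and put $F(a_1,\ldots,a_m)=\bot$ if there is no such $b$. There is at most
one such $b$, since otherwise $\Sigma$ would entail $x\approx y$, and so
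would entail a cube term. The truth of (\ref{entail}) depends only on $F$
and the equalities among $a_1,\ldots,a_m,b$. For fixed $\Sigma$ this is a
finite amount of information, so the construction is effective.

Let $s$ be a basic term in the language of $\Sigma$, let $\alpha$ be an
assignment in $P^+$, and let $s^\alpha$ arise from $s$ by replacing each
variable $x$ with $v_{\alpha(x)}$. The value of $s$ under $\alpha$ is $b$
if $\Sigma\models s^\alpha\approx v_b$, and is $\bot$ if there is no such
$b$. Hence the two sides of an identity from $\Sigma$ have the same
value, and $\m P^+$ realizes $\Sigma$.

Suppose that $f=F(f_1,\ldots,f_m)$ in $(\m P^+)^n$, where $F$ is a symbol
of $\Sigma$, and that $f\in P^n$. Each coordinate provides an identity
(\ref{entail}). In it, substitute $x$ for $v_b$ and $y$ for all other
variables. If $f$ differed from every $f_i$, then the resulting $n$
identities would make $F$ a cube term. Thus $f$ is one of the $f_i$. The
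same conclusion holds for $\wedge$.

It follows that $S\cup((P^+)^n\setminus P^n)$ is a subuniverse of
$(\m P^+)^n$ whenever $S$ is a subuniverse of $\m P^n$. So if $G$
generates $(\m P^+)^n$, then $G\cap P^n$ generates $\m P^n$. Conversely,
a generating set of $\m P^n$ generates $(\m P^+)^n$, because every tuple
in $(P^+)^n$ has the form $f\wedge g$ with $f,g\in P^n$.
\end{proof}

The second construction is the usual nonindexed product.

\begin{lm}\label{product}
From algebras $\m A$ and $\m B$ one can compute an algebra
$\m A\boxtimes\m B$ whose growth rate is
$\max\{d_{\m A}(n),d_{\m B}(n)\}$.
\end{lm}

\begin{proof}
The universe is $A\times B$. For each basic operation of $\m A$, take the
operation that acts as it does on the first factor and as the first
projection on the second factor. Treat the operations of $\m B$
symmetrically, and add the operation $((a,b),(a',b'))\mapsto(a,b')$. The
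nonempty subuniverses of the $n$-th power are the sets $S\times T$, where
$S$ and $T$ are nonempty subuniverses of $\m A^n$ and $\m B^n$. Hence a
subset generates this power if and only if its projections generate
$\m A^n$ and $\m B^n$.
\end{proof}

\section{A partial algebra for the correspondence problem}\label{pcp_sec}

Throughout this section and the next, $\Pi=(M_1,\ldots,M_r)$ is an
instance, $W$ is its orbit, and $b\geq 1$ is the largest entry of its
matrices. Let
\[
D=\{-1,0,1\}\subseteq\Z
\quad\text{and}\quad
R=\{\wec 0,\wec e_1,\wec e_2,\wec e_3\}\subseteq\Z^3.
\]
These sets are disjoint; in particular we distinguish $0$ from $\wec 0$.

\begin{df}\label{P_df}
The partial algebra $\m P$ has universe $P=D\cup R$ and the operations
below, where $i\in[r]$. The arguments are restricted to $x,y\in D$,
$\wec u\in R$ and $\wec s_1,\ldots,\wec s_b\in D^3$, each $\wec s_j$
counting as three arguments.
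\begin{enumerate}
\item[(1)] $\op{sub}(x,y)=x-y$, defined when this lies in $D$.
\item[(2)] $\op{step}_i(\wec u,\wec s_1,\ldots,\wec s_b)
=M_i\wec u+\wec s_1+\cdots+\wec s_b$, defined when this lies in $R$.
\item[(3)] $\op{start}_i(x,\wec s_1,\ldots,\wec s_b)
=\op{step}_i(\max\{x,0\}\,\wec e_1,\wec s_1,\ldots,\wec s_b)$, defined
when the right side is.
\item[(4)] $\op{out}(\wec u,x)=u_1\in D$, defined when $x=u_2-u_3$.
\end{enumerate}
\end{df}

In $\m P^n$, every argument and every value of an operation lies in $D^n$
or in $R^n$. We view $D^n$ as a subset of $\Q^n$. A tuple $\rho\in R^n$
has three components $\rho_1,\rho_2,\rho_3\in\Q^n$, and for a linear form
$\lambda$ on $\Q^n$ we put
$\lambda(\rho)=(\lambda(\rho_1),\lambda(\rho_2),\lambda(\rho_3))$. Let
$\Q W$ be the set of rational multiples of members of $W$. It is a union
of lines through the origin.

\begin{lm}\label{unsolvable}
If $\Pi$ is not solvable, then for every linear form $\lambda$ on $\Q^n$
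the set
\[
S_\lambda=\{f\in D^n\mid\lambda(f)=0\}\ \cup\
\{\rho\in R^n\mid\lambda(\rho)\in\Q W\}
\]
is a subuniverse of $\m P^n$.
\end{lm}

\begin{proof}
Apply an operation to members of $S_\lambda$. The form $\lambda$ vanishes
on all arguments from $D^n$, so it vanishes on the value of $\op{sub}$.

If $\rho'=\op{step}_i(\rho,\ldots)$, then
$\lambda(\rho')=M_i\lambda(\rho)$. This lies in $\Q W$ because
$M_iW\subseteq W$. If $\rho'=\op{start}_i(f,\ldots)$, then
$\lambda(\rho')=\lambda(\max\{f,0\})\,M_i\wec e_1$, which also lies in
$\Q W$.

Finally, suppose that $\op{out}(\rho,f)=\rho_1$ is defined. Write
$\lambda(\rho)=c\wec w$ with $c\in\Q$ and $\wec w\in W$. Then
\[
0=\lambda(f)=\lambda(\rho_2)-\lambda(\rho_3)=c(w_2-w_3).
\]
Since $\Pi$ is not solvable, $w_2\neq w_3$. Therefore $c=0$ and
$\lambda(\rho_1)=0$.
\end{proof}

\begin{lm}\label{solvable}
If $\Pi$ is solvable, then there is an $N$ such that for every $n$ some
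set $G\subseteq D^n$ of size at most $(2\lceil\log_2(n)\rceil+1)^{N-1}$
generates a subuniverse of $\m P^n$ containing $D^n$.
\end{lm}

\begin{proof}
Choose $T\geq 1$ and vectors $\wec w^0=\wec e_1$ and
$\wec w^t=M_{i_t}\wec w^{t-1}$, $t\in[T]$, such that the last two entries
of $\wec w^T$ are equal. Choose $N\geq 2$ so that the sum of the entries
of each $\wec w^t$ is at most $N$.

\begin{clm}\label{rule}
Let $S$ be a subuniverse of a finite power $\m P^X$, and let
$Z_1,\ldots,Z_N$ be disjoint subsets of $X$. If
$\chi_{Z_l}-\chi_{Z_m}\in S$ for all $l,m\in[N]$, then $\chi_{Z_1}\in S$.
\end{clm}

\cproof
For a sequence $c$ of $N$ integers, or of $N$ vectors, let $\tilde c$ be
the function on $X$ that equals $c(l)$ on $Z_l$ and is zero elsewhere.

Suppose that $c\in D^N$ has sum $0$. Pair its entries $1$ with its
entries $-1$. This expresses $-\tilde c$ as a sum of tuples
$\chi_{Z_l}-\chi_{Z_m}$ with disjoint supports. Subtracting them one at a
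time from the zero tuple $\chi_{Z_1}-\chi_{Z_1}$ shows that
$\tilde c\in S$.

Next suppose that $c\in\Z^N$ has sum $0$ and entries in $[-b,b]$. Then $c$
is a sum of $b$ sequences from $D^N$, each of sum $0$. Indeed, put
$\sigma_l=c(1)+\cdots+c(l)$ and
\[
c^j(l)=\left\lfloor\frac{\sigma_l+j}{b}\right\rfloor-
\left\lfloor\frac{\sigma_{l-1}+j}{b}\right\rfloor
\qquad(0\leq j<b).
\]
We have $c^j\in D^N$ since $|\sigma_l-\sigma_{l-1}|\leq b$, and $c^j$ has
sum $0$ since $\sigma_0=\sigma_N=0$. The $c^j$ add up to $c$, because
$\sum_{j=0}^{b-1}\lfloor(\sigma+j)/b\rfloor=\sigma$ for every integer
$\sigma$.

For $0\leq t\leq T$ choose $\rho^t\in R^N$ with sum $\wec w^t$ and with
$\rho^t(1)=\wec e_1$. This is possible by the choice of $N$. No other
entry of $\rho^t$ is $\wec e_1$, since $\wec w^t$ has first entry $1$. For
$t\geq 1$, the vectors
\[
\rho^t(l)-M_{i_t}\rho^{t-1}(l)\qquad(l\in[N])
\]
have sum zero and entries in $[-b,b]$. Apply the two preceding paragraphs
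to each of their three components. We obtain
$s_1,\ldots,s_b\in(D^3)^X$, all of whose components lie in $S$, such that
\[
\tilde\rho^{\,t}=\op{step}_{i_t}(\tilde\rho^{\,t-1},s_1,\ldots,s_b).
\]
Now $\tilde\rho^{\,0}=\max\{f,0\}\,\wec e_1$ for
$f=\chi_{Z_1}-\chi_{Z_2}\in S$. Thus $\op{start}_{i_1}$ yields
$\tilde\rho^{\,1}\in S$, and the remaining steps yield
$\rho:=\tilde\rho^{\,T}\in S$. The sequence $\rho^T$ has equally many
entries $\wec e_2$ and $\wec e_3$, so $\rho_2-\rho_3\in S$. Therefore $S$
contains $\op{out}(\rho,\rho_2-\rho_3)=\rho_1=\chi_{Z_1}$.
\cqed

Let $L=\lceil\log_2(n)\rceil$ and $X=\{0,1\}^L$. A \emph{subcube of
codimension $j$} is a subset of $X$ obtained by prescribing $j$ of the $L$
bits. Let $G$ consist of the characteristic functions of the subcubes of
codimension less than $N$. Then $|G|\leq(2L+1)^{N-1}$. Let $S$ be the
subuniverse of $\m P^X$ generated by $G$.

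We show by induction on the codimension that $\chi_Z\in S$ for every
subcube $Z$. Suppose that $Z$ has codimension $j\geq N$. Select $N$ of its
prescribed bits, and let $Z_l$ be the subcube obtained by reversing the
$l$-th of them. The sets $Z,Z_1,\ldots,Z_N$ are disjoint, and each
$Z\cup Z_l$ is a subcube of codimension $j-1$. Hence
\[
\chi_{Z_l}-\chi_{Z_m}=\op{sub}(\chi_{Z\cup Z_l},\chi_{Z\cup Z_m})\in S.
\]
Claim~\ref{rule} gives $\chi_{Z_1}\in S$, and so
$\chi_Z=\op{sub}(\chi_{Z\cup Z_1},\chi_{Z_1})\in S$.

In particular $S$ contains the characteristic functions of all
singletons, and these generate $D^X$ under $\op{sub}$. A computation
remains valid when coordinates are deleted, so restricting $G$ to $n$ of
the coordinates proves the lemma.
\end{proof}

\section{Algebras with a pointed cube term}\label{pointed_sec}

The preceding section concerned only the subset $D^n$ of $\m P^n$. In this
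section we add operations that generate the rest of the power and supply
a pointed cube term. At the same time we pass from linear forms to
$k$-linear forms, which raises the lower bound from $n$ to $n^k$.

Define maps $\pi_0,\pi_1,\pi_2,\pi_3\colon P\to D$ by letting their values
be $(0,x,0,0)$ at $x\in D$ and $(1,u_1,u_2,u_3)$ at $\wec u\in R$. Together
they separate the elements of $P$. Fix $k\geq 1$. For
$a=(a^1,\ldots,a^k)\in P^k$ and $\ell\in\{0,1,2,3\}^k$, put
\[
\pi_\ell(a)=(\pi_{\ell_1}(a^1),\ldots,\pi_{\ell_k}(a^k))\in D^k.
\]
The element $o=(0,\ldots,0)\in D^k$ is fixed by every $\pi_\ell$.

\begin{df}\label{A_df}
The partial algebra $\m P_k$ has universe $P^k$ and the following
operations.
\begin{enumerate}
\item[(1)] For each $j\in[k]$ and each operation $p$ of $\m P$, there is
an operation $p^{(j)}$ that applies $p$ in the $j$-th place and leaves the
other places unchanged. It is defined when $p$ is defined in the $j$-th
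place and, in every other place, all arguments have the same entry and
this entry lies in $D$.
\item[(2)] The $4^k$-ary operation $\op{pack}$ sends the family
$(\pi_\ell(a))_\ell$ to $a$, for each $a\in P^k$. It is undefined
elsewhere.
\item[(3)] The operation $F$ has one argument $x_I$ for each nonempty
proper subset $I$ of $[k+1]$. It has value $a$ if there is an $i\in[k+1]$
such that $x_I=a$ whenever $i\in I$ and $x_I=o$ whenever $i\notin I$. It is
undefined elsewhere.
\end{enumerate}
The algebra $\m A_k(\Pi)$ is the completion $\m P_k^+$ constructed in
Lemma~\ref{completion} for $\Sigma=\emptyset$.
\end{df}

The operation $\op{pack}$ is well defined because the $\pi_\ell$ separate
elements. The operation $F$ is well defined because its value is the only
element other than $o$ among its arguments, or $o$ if there is none.

The $k+1$ rules in (3) continue to hold in $\m A_k(\Pi)$ for $a=\bot$.
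Every proper subset $I$ omits some $i$, so $F$ is a $1$-pointed,
$(k+1)$-cube term for $\m A_k(\Pi)$. For $k=1$ it is a binary operation
with unit $o$. The algebra $\m A_k(\Pi)$ has $7^k+1$ elements, and can be
computed from $\Pi$.

\begin{thm}\label{construction}
If $\Pi$ is solvable, then the growth rate of $\m A_k(\Pi)$ is
polylogarithmic. If $\Pi$ is not solvable, then it is $\Theta(n^k)$.
\end{thm}

\begin{proof}
By Lemma~\ref{completion} we may work with $\m P_k$. We write an element of
its $n$-th power as $f=(f^1,\ldots,f^k)$, where $f^j\in P^n$.

Suppose that $\Pi$ is solvable. Take $G\subseteq D^n$ from
Lemma~\ref{solvable}, and let $S$ be the subuniverse generated by $G^k$.
If all components but the $j$-th are fixed in $D^n$, then the $j$-th
components that complete them to a member of $S$ form a subuniverse of
$\m P^n$. Induction on $j$ now gives $(D^n)^j\times G^{k-j}\subseteq S$.
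Thus $(D^n)^k\subseteq S$, and $\op{pack}$ produces all remaining tuples.
The size of $G^k$ is polylogarithmic in $n$.

For the rest of the proof suppose that $\Pi$ is not solvable. Given a
partition of $[n]$ into sets $Z_1,\ldots,Z_{k+1}$, possibly empty, and a
subset $I\subseteq[k+1]$, let $f_I$ be the tuple that agrees with $f$ on
$\bigcup_{i\in I}Z_i$ and equals $o$ elsewhere. The applications of $F$ in
the $n$-th power are exactly those of the form
\begin{equation}\label{F_eq}
F\big((f_I)_I\big)=f.
\end{equation}
If $f$ has more than $k$ entries different from $o$, choose the partition
so that each $Z_i$ contains the position of such an entry. Then every
argument in (\ref{F_eq}) has fewer such entries than $f$. Hence the tuples
with at most $k$ entries different from $o$ form a generating set, and the
growth rate is $O(n^k)$.

For the lower bound, let $\Lambda$ be a $k$-linear form on $\Q^n$. For
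$f\in(D^n)^k$ write $\Lambda(f)=\Lambda(f^1,\ldots,f^k)$. Call an arbitrary
tuple $f$ \emph{null} if $\Lambda(\pi_\ell(f))=0$ for all $\ell$. A tuple
$f\in(D^n)^k$ is null if and only if $\Lambda(f)=0$. Call $f$
\emph{active} if, for some $j$, we have $f^j\in R^n$, all other components
lie in $D^n$, and $\lambda(f^j)\in\Q W$ for the linear form
\begin{equation}\label{slice}
\lambda=\Lambda(f^1,\ldots,f^{j-1},\,\cdot\,,f^{j+1},\ldots,f^k).
\end{equation}

\begin{clm}\label{closed}
The set $S_\Lambda$ of tuples that are null or active is a subuniverse of
$(\m P_k)^n$.
\end{clm}

\cproof
Consider a tuple $f$ with $f^j\in D^n\cup R^n$ whose other components lie
in $D^n$, and define $\lambda$ by (\ref{slice}). If $f^j\in D^n$, then $f$
is not active, and it is null exactly when $\lambda(f^j)=0$. If
$f^j\in R^n$ and $f$ is null, then $\lambda(f^j)$ is the zero vector, so
$f$ is also active. In both cases $f\in S_\Lambda$ if and only if
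$f^j\in S_\lambda$. The arguments and the value in an application of
$p^{(j)}$ are tuples of this kind with a common $\lambda$. Thus closure
under $p^{(j)}$ follows from Lemma~\ref{unsolvable}.

If $\op{pack}$ has value $f$, then its arguments are the tuples
$\pi_\ell(f)\in(D^n)^k$. If they belong to $S_\Lambda$, then $\Lambda$
vanishes on them, so $f$ is null.

Suppose finally that all arguments in (\ref{F_eq}) belong to $S_\Lambda$.
If some $f_I$ is active, then it has no entry $o$, and so $f=f_I$.
Otherwise all arguments are null. For every $g\in(D^n)^k$ we have
\begin{equation}\label{incl_excl}
\sum_{I\subseteq[k+1]}(-1)^{|I|}\Lambda(g_I)=0.
\end{equation}
To see this, expand the left side by multilinearity. The term
$\Lambda(g^1\chi_{Z_{i_1}},\ldots,g^k\chi_{Z_{i_k}})$ receives the
coefficient $\sum_{I\supseteq\{i_1,\ldots,i_k\}}(-1)^{|I|}$, which is $0$
because $\{i_1,\ldots,i_k\}\neq[k+1]$. Now apply (\ref{incl_excl}) to
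$g=\pi_\ell(f)$. Since $g_I=\pi_\ell(f_I)$, all terms with $I\neq[k+1]$
vanish. Hence $\Lambda(\pi_\ell(f))=0$, and $f$ is null.
\cqed

The $k$-linear forms on $\Q^n$ make up a space of dimension $n^k$, and
requiring one tuple to be null imposes $4^k$ linear conditions. So for any
set $G$ of fewer than $(n/4)^k$ tuples there is a $\Lambda\neq 0$ with
$G\subseteq S_\Lambda$. This form is nonzero on some $k$-tuple of standard
basis vectors, which is then a member of $(D^n)^k$ outside $S_\Lambda$. By
Claim~\ref{closed}, $G$ is not a generating set. Thus the growth rate is
at least $(n/4)^k$.
\end{proof}

\section{A test for polynomial growth}\label{test_sec}

We turn to the positive results. In the next theorem, the equivalence of
(1) and (2) is Zhuk's theorem \cite{zhuk}, and the merging of blocks in the
last step of the proof follows the use of switchability in
\cite{chen_pgp,zhuk}. Chen showed in \cite{chen_coll} that the special case
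of (3) with $t$ idempotent and all $c_i$ equal implies collapsibility,
which is a strong form of (1). For us the point is that (3) and (4) place a
separate requirement on each variable, so that they can be tested one
subterm at a time.

\begin{thm}\label{criterion}
The following are equivalent for an algebra $\m A$ with $q>1$ elements.
\begin{enumerate}
\item[(1)] $d_{\m A}$ is polynomial.
\item[(2)] $d_{\m A}$ is not exponential.
\item[(3)] There are a term $t(x_1,\ldots,x_m)$ and elements
$c_1,\ldots,c_m\in A$ such that, for each $i$, the operation obtained from
$t$ by setting $x_i=c_i$ is surjective.
\item[(4)] For all $a,b\in A$ there is a surjective term operation
$t_{a,b}$ such that, for each of its variables $x_i$, there are tuples
$\wec u,\wec v$ with $u_i=v_i$, $t_{a,b}(\wec u)=a$ and
$t_{a,b}(\wec v)=b$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate.

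Assume (2). For some $n$, the algebra $\m A^n$ has generators
$g_1,\ldots,g_m$ with $m<e^{n/q^2}/q$. Each $g_i$ has a constant value
$c_i$ on a set $X_i\subseteq[n]$ of size at least $n/q$. For a uniformly
random $f\in A^n$, the probability that $f(X_i)\neq A$ is at most
\[
q(1-1/q)^{n/q}\leq qe^{-n/q^2}<1/m.
\]
Hence some $f$ maps every $X_i$ onto $A$. Any term $t$ with
$f=t(g_1,\ldots,g_m)$ satisfies (3).

Assume (4), and let $m$ bound the arities of the $t_{a,b}$. A \emph{block}
of $f\in A^n$ is a maximal interval of $[n]$ on which $f$ is constant.
Suppose that $f$ has at least $2mq^2$ blocks. Pair the first block with the
second, the third with the fourth, and so on. Some $m$ of these pairs carry
the same values $(a,b)$. Form a matrix with $n$ rows as follows. For each
variable $x_i$ of $t_{a,b}$, use the tuples $\wec u$ and $\wec v$ from (4)
as the rows on the two blocks of the $i$-th of these pairs. On each
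remaining block use one preimage under $t_{a,b}$ of the value of $f$. Then
$t_{a,b}$ applied to the columns is $f$. The $i$-th column is constant on
each block of $f$ and on the union of the $i$-th pair, so it has fewer
blocks than $f$. By induction, $\m A^n$ is generated by the tuples with
fewer than $2mq^2$ blocks. There are $O(n^{2mq^2})$ of these, which proves
(1).
\end{proof}

\begin{thm}\label{exptime}
The problem of deciding whether an algebra has polynomial growth rate is
EXPTIME-complete. It remains EXPTIME-hard if the growth rate is known to be
either $O(\log(n))$ or exponential.
\end{thm}

\begin{proof}
We may assume that $q=|A|>1$, and we test condition (4) of
Theorem~\ref{criterion}. Call a term \emph{repetition-free} if no variable
occurs in it twice. The properties of $t_{a,b}$ persist when all
occurrences of variables are replaced by distinct variables, so it is enough
to consider such terms.

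Say that a repetition-free term $t$ \emph{meets} $Q\subseteq A^2$ if, for
each variable of $t$, there are assignments $\wec u,\wec v$ that agree at
this variable and satisfy $(t(\wec u),t(\wec v))\in Q$. Let $\mathcal T$ be
the set of pairs $(B,Q)$ such that some repetition-free term with image $B$
meets $Q$. Condition (4) says that $(A,\{(a,b)\})\in\mathcal T$ for all
$a,b\in A$.

A variable has image $A$, and it meets $Q$ exactly when $Q$ contains a pair
$(c,c)$. Now let $t=p(t_1,\ldots,t_m)$ be repetition-free, where $p$ is a
basic operation and $t_j$ has image $B_j$. The $t_j$ have disjoint sets of
variables, so their values may be chosen independently. Therefore $t$ has
image $p(B_1,\ldots,B_m)$, and $t$ meets $Q$ if and only if each $t_j$ meets
\[
Q_j=\{(b_j,b'_j)\mid \wec b,\wec b'\in B_1\times\cdots\times B_m,\
(p(\wec b),p(\wec b'))\in Q\}.
\]
It follows by induction on terms that $\mathcal T$ is the least set
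satisfying these rules:
\begin{enumerate}
\item[(i)] if $Q$ contains a pair $(c,c)$, then $(A,Q)\in\mathcal T$;
\item[(ii)] if $(B_j,Q_j)\in\mathcal T$ for all $j\in[m]$, then
$(p(B_1,\ldots,B_m),Q)\in\mathcal T$.
\end{enumerate}
There are $2^{q+q^2}$ possible pairs, and an $m$-ary operation contributes at
most $2^{qm+q^2}$ cases of rule (ii). Both $q$ and $m$ are bounded by the
size $s$ of the input, so $\mathcal T$ can be computed in time $2^{O(s^2)}$.

For hardness, take $\m C$ and $g_1,\ldots,g_r,h\in C^N$ as in
Theorem~\ref{smp}, and let $K$ be the subuniverse generated by the $g_l$.
Repeating coordinates if necessary, assume that $N>|C|$, and index the
coordinates by the ring $\Z_N$. Choose a new symbol $*$ and a surjection
$\sigma\colon\Z_N\to C\cup\{*\}$. Define a partial algebra on
$\Z_N\times(C\cup\{*\})$ by the operations
\[
\begin{array}{rll}
\op{load}_{l,\circ}((x,*),(y,*))&=(x\circ y,\,g_l(x\circ y))
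&(l\in[r],\ \circ\in\{+,\cdot\}),\\
p((z,c_1),\ldots,(z,c_m))&=(z,\,p(c_1,\ldots,c_m))
&(p\text{ basic in }\m C),\\
\op{test}((z,h(z)))&=(z,*),&\\
\op{fill}((z,*),(y,*))&=(z,\sigma(y)),&
\end{array}
\]
where $c_1,\ldots,c_m\in C$ and each operation is defined only on the
arguments shown. Since $\m C$ is fixed, the completion of this partial
algebra can be computed in polynomial time. Write the elements of its $n$-th
power as pairs $(\phi,\psi)$ with $\phi\in\Z_N^n$.

Suppose that $h=t(g_1,\ldots,g_r)$ for a term $t$. Applying the operations
$\op{load}_{l,\circ}$, then $t$, and then $\op{test}$ produces
$(x\circ y,*)$ from $(x,*)$ and $(y,*)$. The ring $\Z_N^n$ is generated by
its unit and any $\lceil\log_2(n)\rceil$ zero-one tuples that separate the
coordinates. Thus $O(\log(n))$ elements generate all pairs $(\phi,*)$, and
$\op{fill}$ produces the rest.

Suppose that $h\notin K$, and let $\phi\colon[n]\to\Z_N$ be surjective. Let
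$S_\phi$ consist of all pairs whose first component is not $\phi$, together
with the pairs $(\phi,g\phi)$ for $g\in K$, where $g\phi$ denotes the
composite. This set is closed under the first two kinds of operations. It
contains neither $(\phi,*)$ nor, by surjectivity, $(\phi,h\phi)$. Hence
$\op{test}$ and $\op{fill}$ cannot produce from it a pair with first
component $\phi$, and $S_\phi$ is a proper subuniverse. Every generating set
therefore contains a pair with first component $\phi$. For $n\geq N$ there
are at least $N^{n-N}$ surjections $\phi$, so the growth rate is exponential.
\end{proof}

\section{Decidable properties of growth rates}\label{main_sec}

We can now assemble the results announced in the introduction.

\begin{thm}\label{undecidable}
Let $k\geq 1$.
\begin{enumerate}
\item[(1)] No algorithm distinguishes polylogarithmic growth from growth
$\Theta(n^k)$ among the algebras that have $7^k+1$ elements and a
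$1$-pointed, $(k+1)$-cube term.
\item[(2)] If $1\leq j<k$, then no algorithm distinguishes the algebras of
growth $\Theta(n^j)$ from those of growth $\Theta(n^k)$.
\end{enumerate}
In particular, linear growth is undecidable for $8$-element algebras that
have a binary operation with a two-sided unit.
\end{thm}

\begin{proof}
Item (1) follows from Theorems~\ref{pcp} and~\ref{construction}, and the
last statement is the case $k=1$. For (2), fix an unsolvable instance
$\Pi_0$. By Lemma~\ref{product}, the growth rate of
$\m A_k(\Pi)\boxtimes\m A_j(\Pi_0)$ is $\Theta(n^j)$ if $\Pi$ is solvable
and $\Theta(n^k)$ if it is not.
\end{proof}

Write $\m A\sim\m B$ if $d_{\m A}/d_{\m B}$ and $d_{\m B}/d_{\m A}$ are both
in $O(\log^c(n))$ for some $c$.

\begin{thm}\label{rice}
Let $\mathcal K$ be a class of algebras in which membership is decidable.
\begin{enumerate}
\item[(1)] If $\mathcal K$ is closed under $\sim$, then it contains all
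algebras of polynomial growth or none of them.
\item[(2)] If membership of $\m A$ in $\mathcal K$ depends only on
$\Theta(d_{\m A})$, then $\mathcal K$ contains all algebras whose growth rate
is polynomial and in $\Omega(n)$, or none of them.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\m B\in\mathcal K$ and $\m B'\notin\mathcal K$ contradict one
of these statements. Choose $k\geq 1$ so that both growth rates are $O(n^k)$.
The algebras of growth $\Theta(n^k)$ lie all inside or all outside
$\mathcal K$. After replacing $\mathcal K$ by its complement and exchanging
$\m B$ and $\m B'$ if necessary, we may assume that they lie outside.

Consider $\m A=\m A_k(\Pi)\boxtimes\m B$. If $\Pi$ is not solvable, then
$d_{\m A}(n)\in\Theta(n^k)$, so $\m A\notin\mathcal K$. If $\Pi$ is solvable,
then $d_{\m A}$ is the maximum of $d_{\m B}$ and a polylogarithmic function.
Hence $\m A\sim\m B$, and in case (2) even $d_{\m A}\in\Theta(d_{\m B})$, so
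$\m A\in\mathcal K$. This decides the solvability of $\Pi$, contrary to
Theorem~\ref{pcp}.
\end{proof}

If all exponential rates are regarded as a single growth type, as in
\cite{paper1}, then we obtain a complete list of the decidable properties.

\begin{cor}\label{four}
Among the classes that are closed under $\sim$ and contain all or none of the
algebras of exponential growth, exactly four have decidable membership: the
empty class, the class of all algebras, the class of algebras of polynomial
growth, and the class of algebras of exponential growth.
\end{cor}

\begin{proof}
Theorems~\ref{criterion} and~\ref{rice}~(1) exclude all other classes, and
Theorem~\ref{exptime} shows that these four are decidable.
\end{proof}

Our last theorem is a converse to the effective content of
Theorem~\ref{wiegold}.

\begin{thm}\label{sigma_thm}
The following are equivalent for a finite set $\Sigma$ of basic identities
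without constants.
\begin{enumerate}
\item[(1)] $\Sigma$ entails a cube term.
\item[(2)] There is an algorithm that, given an algebra realizing $\Sigma$,
decides whether its growth rate is linear.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{wiegold}, an algebra realizing $\Sigma$ has
linear growth exactly when it has a nontrivial abelian quotient. There are
finitely many quotients, and a quotient $\m B$ is abelian if and only if the
diagonal is a class of a congruence of $\m B^2$. This can be checked, so (2)
holds.

If (1) fails, then Lemma~\ref{completion} converts $\m A_1(\Pi)$ effectively
into an algebra that realizes $\Sigma$ and has the same growth rate. This
rate is linear exactly when $\Pi$ is not solvable, so (2) fails.
\end{proof}

For example, the two-element implication algebra generates a congruence
distributive variety \cite{mitschke}. It has no cube term, since the nonzero
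tuples form a subuniverse of each of its powers. Taking its J\'onsson
identities for $\Sigma$, we find that linear growth is undecidable for
algebras in congruence distributive varieties, although all of these algebras
are perfect.

We have not determined whether $\m A_1(\Pi)$ has growth rate $O(\log(n))$ for
every solvable $\Pi$. If it does, then logarithmic growth is undecidable as
well. If it does not, then one of these $8$-element algebras has a growth rate
in neither $O(\log(n))$ nor $\Omega(n)$. Whether a finite algebra can have such
a growth rate is asked in \cite{paper1}, and is not settled here.

\end{document}
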